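\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
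\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}

\title[Homotopy dimension of real character varieties]{The homotopy dimension of the character varieties of real Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear simple real Lie group. We determine the top degree of the cohomology of the $G$-character variety of a closed surface of genus $g$, up to an error bounded independently of $g$. The answer is $2\kappa(G)(g-1)$, where $\kappa(G)$ is the largest of finitely many integers attached to graded $\mathfrak{sl}_2$-triples. It exceeds half of the dimension of the variety, except when $G$ is complex or locally isomorphic to $\SL(2k+1,\RR)$. For Hermitian groups we also find the dependence on the Toledo invariant, which is piecewise linear and in general not monotone. For $\U(2,2)$ and odd degree we give the exact value.
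\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact Riemann surface of genus $g\geq 2$, and let $G$ be a connected reductive Lie group. The conjugacy classes of reductive representations of $\pi_1(X)$ in $G$ form the character variety $\cR(G)$. It is a disjoint union of pieces $\cR_c(G)$, indexed by the topological type $c\in\pi_1(G)$. Since the work of Hitchin \cite{Hi1,Hi2}, its topology has been studied by identifying it with a moduli space of Higgs bundles and looking at the fixed points of the action of $\CC^*$. For unitary groups the fixed loci are moduli spaces of holomorphic triples and chains. This is a principal reason for computing their Hodge polynomials, as Mu\~noz, Ortega and V\'azquez-Gallo \cite{MOV} did in rank $(2,2)$.

The Betti numbers are known for some real groups of small rank \cite{Hi1,Go}. For $\U(p,q)$, in the smooth case, they can be extracted from recursive formulas \cite{GHS,MS}. For a general real group, to our knowledge, not even the range of degrees in which the cohomology lives has been determined. The upper end of this range is the \emph{homotopy dimension} $\hd\cR_c(G)$, the least dimension of a CW complex of the same homotopy type. It is twice the dimension of the nilpotent cone of the Hitchin map (Lemma \ref{lem:hd}). For complex groups this cone is Lagrangian \cite{La,Gi}, so the cohomology stops in the middle degree. For real groups there is no holomorphic symplectic form, and the components of the cone have many different dimensions.

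In this paper we compute the homotopy dimension for all simple groups, up to a bounded error. Let $G$ be connected, linear, simple and non-compact. Let $\fg=\fh\oplus\fm$ be the complexified Cartan decomposition, and let $H\subset G^\CC$ be the connected group with Lie algebra $\fh$. If $G$ is Hermitian, write $\fm=\fm^+\oplus\fm^-$ as usual; otherwise put $\fm^+=0$. We normalize the Toledo invariant by $\tau(c)=\deg P(\fm^+)$, for $P$ an $H$-bundle of type $c$.

A \emph{grading} is a rational cocharacter $x$ of $H$. We write $\fh_j,\fm_j$ for its eigenspaces. An $\mathfrak{sl}_2$-triple $(e,h,f)$, possibly zero, is \emph{adapted} to $x$ if $e\in\fm_1$, $h\in\fh_0$ and $f\in\fm_{-1}$. In this case we put
\begin{equation}\label{eq:kappa}
 t(h)=-\tr(h\,|\,\fm^+),\qquad
 \kappa(h,x)=\tr(1+h\,|\,\fh_{\geq0})+\tr(1-h\,|\,\fm_{\geq1}).
\end{equation}
These are bounded integers. Let $\Pi_x\subset\RR^2$ be the convex hull of the points $(t(h),\kappa(h,x))$ given by all the triples adapted to $x$. Only finitely many polygons arise. Let $T$ be the finite set of all the values $t(h)$, and let $I$ be its convex hull. For $t\in I$ define
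$$
 \kappa_G(t)=\max\{y \,:\, (t,y)\in\Pi_x \text{ for some } x\},\qquad \kappa(G)=\max_{t\in I}\kappa_G(t).
$$
The function $\kappa_G$ is piecewise linear, and it may jump at the points of $T$. If $G$ is not Hermitian, then $I=\{0\}$. Our main result is proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\medskip
\noindent\textbf{Theorem A.} {\em There is a constant $C$, depending only on $G$, such that the following holds for all $g\geq2$ and all $c\in\pi_1(G)$. Write $\tau=\tau(c)$.
\begin{itemize}
\item[(i)] If $\cR_c(G)$ is non-empty, then $\tau\in(g-1)I$ and
$$\hd\cR_c(G)\leq 2(g-1)\,\kappa_G\big(\tfrac{\tau}{g-1}\big)+2\dim G .$$
\item[(ii)] Suppose that $G$ is not Hermitian, or that $\tau$ lies in $(g-1)I$ at distance at least $C$ from $(g-1)T$. Then
$$\hd\cR_c(G)\geq 2(g-1)\,\kappa_G\big(\tfrac{\tau}{g-1}\big)-C .$$
\item[(iii)] In all cases, $\hd\cR(G)=2\kappa(G)(g-1)+O(1)$.
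\end{itemize}}
\medskip

Throughout, $O(1)$ is a quantity bounded in terms of $G$ alone. In Section \ref{sec:values} we evaluate the constant $\kappa(G)$ in several cases.

\medskip
\noindent\textbf{Theorem B.} {\em We have $\kappa(G)\geq\frac12\dim G$, with equality if and only if $G$ is complex or locally isomorphic to $\SL(2k+1,\RR)$. Moreover
$$
 \kappa(\SL(n,\RR))=\Big\lfloor\frac{n^2}{2}\Big\rfloor,\qquad
 \kappa(\SU^*(2n))=3n^2,\qquad
 \kappa(\SU(p,p))\geq 3p^2-1+\Big\lfloor\frac{p(p-1)}3\Big\rfloor .
$$}
\medskip

The real dimension of $\cR(G)$ is $2(g-1)\dim G$. So, apart from the two exceptions, $\cR(G)$ has cohomology above the middle degree for $g$ large. For $\SU(p,p)$ the moduli spaces of triples have complex dimension at most $(3p^2-1)(g-1)+O(1)$. Hence they do not carry the top cohomology if $p\geq3$ and $g$ is large.

In Section \ref{sec:U22} we return to rank $(2,2)$, where there is no error term.

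\medskip
\noindent\textbf{Theorem C.} {\em Let $\cM(a,b)$ be the moduli space of $\U(2,2)$-Higgs bundles of degrees $(a,b)$, with $a+b$ odd. Put $m=|a-b|$ and assume $m<4g-4$. Then
$$
 \tfrac12\hd\cM(a,b)=\begin{cases}
 12(g-1)+1-2m, & m<\frac13(2g-2),\\
 10(g-1)+1+m, & \frac13(2g-2)<m<2g-2,\\
 10(g-1)+1-m, & 2g-2<m .
 \end{cases}
$$
In the first range, the top homology is spanned by the class of a moduli space of triples of rank $(2,2)$.}
\medskip

In particular, cohomology in degree $24(g-1)$ occurs only for $m=2g-3$. So for $g\geq3$ the Betti numbers are not monotone functions of $m$.

These results fall short of a computation of the Betti numbers. We do not evaluate the bounded term in Theorem A. For a general group, $\kappa_G$ is given by a finite maximization and not in closed form.

The upper bound rests on an inequality for the degrees of Hodge bundles, proved in Section \ref{sec:degrees}. For one particular character this is the Arakelov--Milnor inequality of Biquard, Collier, Garc\'{\i}a-Prada and Toledo \cite{BCGT}. For chains the possible degrees are known from \cite{GH,BGGH}. Our proof uses Kempf's theory \cite{Ke} in the manner of Ramanan and Ramanathan \cite{RR}.

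For the lower bound, the natural large families of nilpotent Higgs bundles need not contain stable ones, and then they may collapse in the moduli space. We construct such families by smoothing a nodal curve (Section \ref{sec:gluing}). Then we make them stable by a bounded number of Hecke modifications, on a curve of large gonality (Section \ref{sec:lower}).

\section{Moduli spaces of $G$-Higgs bundles}\label{sec:prelim}

\subsection{Stability}
Put $\delta=\dim G=\dim_\CC\fg$. Let $B$ be the Killing form of $\fg$. For a rational cocharacter $\lambda$ of $H$ put $\lambda^*=B(\lambda,\cdot)$ and $|\lambda|^2=B(\lambda,\lambda)$. If $W$ is a representation of $H$, then $W_{\lambda\geq j}$ is the sum of the eigenspaces of $\lambda$ with eigenvalue at least $j$. We omit $\lambda$ from this notation when it is the grading $x$. The parabolic subgroup $Q_\lambda\subset H$ has Lie algebra $\fh_{\lambda\geq0}$, and $\lambda^*$ is a rational character of $Q_\lambda$. Its Levi factor for $\lambda=x$ is denoted by $H_0$.

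Let $L$ be a line bundle on $X$. An \emph{$L$-twisted $G$-Higgs bundle} is a principal $H$-bundle $P$ with a section $\phi$ of $P(\fm)\ox L$. Unless stated otherwise, $L$ is the canonical bundle $K$.

A \emph{$\lambda$-reduction} of $(P,\phi)$ is a reduction $P_\sigma$ of $P$ to $Q_\lambda$ such that $\phi$ takes values in $P_\sigma(\fm_{\lambda\geq0})\ox L$. Its degree is $\deg\sigma=\deg P_\sigma(\lambda^*)$. If $\lambda$ is integral, the definition of the Killing form gives
\begin{equation}\label{eq:degsigma}
 \deg\sigma=\sum_{j\in\ZZ}\deg P_\sigma(\fg_{\lambda\geq j}),
\end{equation}
and the subbundles in this sum are invariant under $\ad\phi$.

\begin{definition}
A $G$-Higgs bundle is \emph{semistable} if $\deg\sigma\leq0$ for every $\lambda$-reduction $\sigma$ with $\lambda\neq0$. It is \emph{stable} if these inequalities are all strict.
\end{definition}

We shall use the following known results.

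\begin{theorem}[\cite{GGM,Sch,FGN}]\label{thm:known}
Let $\cM_c$ be the moduli space of polystable $G$-Higgs bundles of type $c$.
\begin{enumerate}
\item $\cM_c$ is homeomorphic to $\cR_c(G)$.
\item If $(P,\phi)$ is semistable, then every $\ad\phi$-invariant subsheaf of $P(\fg)$ has degree at most $0$.
\item $\cM_c$ is a GIT quotient of a parameter space of semistable Higgs bundles by a reductive group. The action of $\CC^*$ that scales $\phi$ lifts to the parameter space and is linearized.
\item The locus $\Nil_c\subset\cM_c$ where $\phi$ is nilpotent is projective, and it is a deformation retract of $\cM_c$. \hfill$\Box$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:hd}
We have $\hd\cR_c(G)=2\dim\Nil_c$, and $H^{2k}(\cR_c(G),\mathbb{Q})\neq0$ for all $0\leq k\leq\dim\Nil_c$. In particular $\dim\Nil_c$ does not depend on the complex structure of $X$.
\end{lemma}

\begin{proof}
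A projective variety of dimension $n$ is a CW complex of dimension $2n$, and the $n$-th power of its hyperplane class is non-zero.
\end{proof}

\subsection{Filtered Higgs bundles}
Fix a grading $x$. Let $\cY_x(L)$ be the algebraic stack of pairs $(P,\phi)$, where $P$ is a $Q_x$-bundle and $\phi$ is a section of $P(\fm_{\geq1})\ox L$. Such a pair defines a nilpotent $G$-Higgs bundle. Its associated graded object $(P_0,\phi_0)$ is a \emph{Hodge bundle} of type $x$, that is, an $H_0$-bundle with a section of $P_0(\fm_1)\ox L$.

The deformations of a point of $\cY_x(L)$ are governed by the hypercohomology of the complex
$$
 C^\bullet\colon\ P(\fh_{\geq0})\xrightarrow{\ \ad\phi\ }P(\fm_{\geq1})\ox L .
$$
So the stack has dimension at least $-\chi(C^\bullet)$ at this point, and a miniversal chart has dimension at most $\dim\HH^1(C^\bullet)$. By Riemann--Roch,
\begin{equation}\label{eq:chi}
\begin{aligned}
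 -\chi(C^\bullet)={}&(g-1)\dim\fh_{\geq0}+(\deg L-g+1)\dim\fm_{\geq1}\\
 &+\deg P_0(\fm_{\geq1})-\deg P_0(\fh_{\geq0}).
\end{aligned}
\end{equation}

The sum $\bigoplus_{j\in\ZZ}(\fh_{2j}\oplus\fm_{2j+1})$ is a reductive $\ZZ$-graded Lie algebra. Hence $H_0$ has an open orbit in $\fm_1$, and each $e\in\fm_1$ belongs to a triple adapted to $x$ (see \cite{Vi} and \cite[Section 2]{BCGT}). If $e$ commutes with a cocharacter $\lambda$ of $H_0$, the same argument in the centralizer of $\lambda$ gives a triple commuting with $\lambda$.

\section{Degrees of Hodge bundles}\label{sec:degrees}

We recall a form of the Hilbert--Mumford criterion. Let a reductive group $Z$ act linearly on $W$, let $\psi$ be a rational character of $Z$, and let $w$ be a point of $W$ over a field $\Bbbk\supset\CC$. Assume that $\psi(\mu)\geq0$ for every cocharacter $\mu$, defined over $\Bbbk$, such that $\lim_{s\to0}\mu(s)w$ exists. Then some polynomial semi-invariant of weight $k\psi$, with $k>0$, does not vanish at $w$. This is King's criterion \cite{Ki} combined with Kempf's rationality theorem \cite{Ke}.

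\begin{proposition}\label{prop:degree}
Let $(P_0,\phi_0)$ be a Hodge bundle of type $x$ which is semistable as a $G$-Higgs bundle. For every rational character $\eta$ of $H_0$ there is a triple $(e,h,f)$ adapted to $x$ such that
$$\deg P_0(\eta)\leq-(g-1)\,\eta(h).$$
\end{proposition}

\begin{proof}
Let $\Bbbk=\CC(X)$ and fix a maximal torus of $H_0$. As $H_0$ is connected, $P_0$ is trivial over $\Bbbk$. Each trivialization turns $\phi_0$ into a vector $v\in\fm_1\ox\Bbbk$.

Consider the rational cocharacters $\lambda$ of the torus for which, in some trivialization, all the $\lambda$-weights of $v$ are non-negative. They form a finite union of rational polyhedral cones. Choose $\lambda$ maximizing $\eta(\lambda)-\frac12|\lambda|^2$ among them, and a corresponding trivialization. Let $Z\subset H_0$ be the centralizer of $\lambda$, let $w$ be the component of $v$ of $\lambda$-weight zero, and put $\psi=\lambda^*-\eta$.

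Let $\mu$ be a cocharacter of $Z$ over $\Bbbk$ such that $\lim_{s\to0}\mu(s)w$ exists. After changing the trivialization by an element of $Z(\Bbbk)$, we may assume that $\mu$ lies in our torus. Then $\lambda+\epsilon\mu$ is a competitor for all small rational $\epsilon>0$, and maximality gives $\psi(\mu)\geq0$. Therefore there is a $Z$-semi-invariant $F$ of weight $k\psi$ with $F(w)\neq0$. Since $x$ acts on $\fm_1$ as the identity, $F$ is homogeneous of degree $k\psi(x)$.

The trivialization defines a reduction of $P_0$ to $Q_\lambda\cap H_0$ at the generic point, and this extends over $X$. Let $P_Z$ be the associated $Z$-bundle. Semistability gives $\deg P_Z(\lambda^*)\leq0$. Applying $F$ to the weight zero part of $\phi_0$, we get a non-zero section of $P_Z(k\psi)\ox K^{k\psi(x)}$. Hence
$$
 \deg P_0(\eta)=\deg P_Z(\lambda^*)-\deg P_Z(\psi)\leq(2g-2)\,\psi(x).
$$

Choose $e\in\fm_1$ of $\lambda$-weight zero with $F(e)\neq0$, and an adapted triple $(e,h,f)$ commuting with $\lambda$. The element $x-\frac12h$ lies in the Lie algebra of $Z$ and kills $e$, so $\psi(x-\frac12h)=0$. Also $\lambda^*(h)=B([\lambda,e],f)=0$. Thus $2\psi(x)=-\eta(h)$, which proves the inequality.
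\end{proof}

\begin{corollary}\label{cor:polygon}
If a point of $\cY_x(K)$ has semistable associated graded and Toledo invariant $\tau$, then $(\tau,-\chi(C^\bullet))\in(g-1)\Pi_x$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:degree}, the linear form $\eta\mapsto\deg P_0(\eta)$ cannot be separated from the finitely many forms $\eta\mapsto-(g-1)\eta(h)$. So it is a convex combination of them. Now compare \eqref{eq:chi} with \eqref{eq:kappa}.
\end{proof}

\section{The upper bound}\label{sec:upper}

The next lemma is well known for vector bundles. We include a proof for general $G$.

\begin{lemma}\label{lem:limit}
Every point of $\Nil_c$ is the image of a point of some $\cY_x(K)$ whose associated graded is semistable.
\end{lemma}

\begin{proof}
Write $\cM_c=R/\!/\Gamma$ as in Theorem \ref{thm:known}. Let $\rho\in R$ represent $(P,\phi)$, with image $p\in\Nil_c$. The limit $p_\infty=\lim_{t\to\infty}t\cdot p$ exists, because $\Nil_c$ is projective. Take a $\CC^*$-invariant affine neighbourhood $U$ of $p_\infty$. Its preimage $R_U\subset R$ is affine and contains $\rho$.

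Let $\Gamma\times\CC^*$ act on $R_U\times\CC$, where $t\in\CC^*$ acts on the second factor by $t^{-1}$. The closure of the orbit of $(\rho,1)$ has closed image in $U\times\CC$. This image contains $(p_\infty,0)$, so the closure meets $R_U\times\{0\}$. By the Hilbert--Mumford theorem \cite{Ke}, there are a cocharacter $\gamma$ of $\Gamma$ and an integer $n>0$ such that $\gamma(s)s^{-n}\rho$ has a limit in $R$ as $s\to0$.

We obtain a family of semistable Higgs bundles over $\CC$. Its fibre at $s\neq0$ is $(P,s^{-n}\phi)$, and its principal bundle is $\CC^*$-equivariant. An equivariant $H$-bundle on $X\times\CC$ is the degeneration of a reduction of $P$ to some $Q_\lambda$ to its associated Levi bundle \cite{He}. The section $s^{-n}\lambda(s)\phi$ extends to $s=0$ exactly when $\phi$ takes values in $\fm_{\lambda\geq n}$. So we may take $x=\lambda/n$.
\end{proof}

\begin{proof}[Proof of Theorem A {\rm (i)}]
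Consider a point of $\cY_x(K)$ of type $c$ with semistable associated graded $(P_0,\phi_0)$. Let $C_0^\bullet$ be the associated graded complex of $C^\bullet$.

The elements of $\HH^0(C_0^\bullet)$ are sections of $P_0(\fh)$ killed by $\ad\phi_0$. By Serre duality, those of $\HH^2(C^\bullet_0)^*$ are sections of $P_0(\fm)$ killed by $\ad\phi_0$. A non-zero section of $P_0(\fg)$ killed by $\ad\phi_0$ has no zeros, by Theorem \ref{thm:known} (2). So the dimensions of these two spaces add up to at most $\delta$. By Corollary \ref{cor:polygon}, $\tau\in(g-1)I$ and
$$
 \dim\HH^1(C^\bullet)\leq\dim\HH^1(C_0^\bullet)\leq-\chi(C^\bullet)+\delta\leq(g-1)\,\kappa_G\big(\tfrac\tau{g-1}\big)+\delta .
$$
By Lemma \ref{lem:limit}, $\Nil_c$ is covered by the images of countably many charts whose dimensions satisfy this bound. We conclude with Lemma \ref{lem:hd}.
\end{proof}

\section{Construction of Hodge bundles}\label{sec:gluing}

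\begin{definition}
An $L$-twisted $G$-Higgs bundle $(P,\phi)$ is \emph{almost semistable} if every $\ad\phi$-invariant subsheaf of $P(\fg)$ has degree at most $\delta$.
\end{definition}

Like semistability, this is an open condition in families.

\begin{proposition}\label{prop:gluing}
Let $(e_i,h_i,f_i)$, $i=1,2$, be two triples adapted to the same grading $x$. Let $M,N$ be positive integers, let $\ell_1,\ell_2\geq2M(N+1)$, and put $g=\ell_1+\ell_2+M(N+1)+2$. Then there exist a smooth curve $X$ of genus $g$ and gonality at least $g/2$, a divisor $D=2M(y_0+\dots+y_N)$ with the $y_i$ distinct, and an almost semistable $K(-D)$-twisted Hodge bundle $(P_0,\phi_0)$ of type $x$, such that
$$\deg P_0(\eta)=-\ell_1\,\eta(h_1)-\ell_2\,\eta(h_2)$$
for every character $\eta$ of $H_0$.
\end{proposition}

\begin{proof}
Take smooth curves $X_1,X_2$ of genera $g_1=\ell_1+M(N+1)+1$ and $g_2=\ell_2+1$. Take $D$ on $X_1$, and line bundles $\Lambda_i$ with $\Lambda_1^2=K_{X_1}(-D)$ and $\Lambda_2^2=K_{X_2}$. Then $\deg\Lambda_i=\ell_i$ and $2\ell_i\geq g_i$.

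Let $P_i$ be the $H_0$-bundle on $X_i$ induced from $\Lambda_i^{-1}$ by the cocharacter $h_i$. Then $e_i$ is a section of $P_i(\fm_1)\ox\Lambda_i^2$. The twisted Higgs bundle $(P_i(\fg),\ad e_i)$ is semistable, being a direct sum of symmetric powers of the standard stable one on $\Lambda_i\oplus\Lambda_i^{-1}$.

Let $S_i\subset\fm_1$ be the kernel of $\ad f_i$. We have $\fm_1=[\fh_0,e_i]\oplus S_i$, so $e_i+S_i$ meets the open orbit of $H_0$. The bundle $P_i(S_i)\ox\Lambda_i^2$ is a sum of line bundles $\Lambda_i^k$ with $k\geq2$, and each of these has a non-zero section. Add to $e_i$ a general section of this bundle, and call the result $\phi_i$. Then $\phi_i$ lies generically in the open orbit, and $(P_i(\fg),\ad\phi_i)$ is still semistable.

Join $X_1$ and $X_2$ at a point outside $D$. This gives a nodal curve $X_0$ of genus $g$, with dualizing sheaf $\omega$. Glue $P_1$ and $P_2$ in any way to a bundle $P_0$. As sections of $P_i(\fm_1)\ox\omega(-D)$, both $\phi_i$ vanish at the node, so they glue to a section $\phi_0$. The cokernel of
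$$\ad\phi_0\colon P_0(\fh_0)\longrightarrow P_0(\fm_1)\ox\omega(-D)$$
has finite support, so $\HH^2$ of this complex is zero. Hence $(P_0,\phi_0)$ extends over a versal deformation of $(X_0,y_0,\dots,y_N)$, after an \'etale base change. A very general fibre is smooth and has gonality at least $g/2$, and the degrees are as stated.

It remains to bound the degree $d$ of an invariant subbundle of rank $r$ on the geometric generic fibre. Specialize it, over a discrete valuation ring, to a subsheaf $F$ of $P_0(\fg)$ on $X_0$. The images $F_i\subset P_i(\fg)$ of $F$ are invariant of rank $r$, so $\deg F_i\leq0$. As $F$ has finite colength in $F_1\oplus F_2$,
$$d+r(1-g)=\chi(F)\leq r(1-g_1)+r(1-g_2).$$
Thus $d\leq r\leq\delta$.
\end{proof}

\section{Hecke modifications and the lower bound}\label{sec:lower}

\begin{lemma}\label{lem:sections}
Let $(P,\phi)$ be almost semistable, and let $E$ be the quotient of $P(\fg)$ by an invariant subbundle. If the gonality of $X$ exceeds $\deg E+\delta$, then the sections of $E$ killed by $\ad\phi$ form a space of dimension at most $\delta$.
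\end{lemma}

\begin{proof}
Let $F\subset E$ be the subsheaf that they generate. Its preimage in $P(\fg)$ is invariant, so $\deg F\leq\deg E+\delta$. The line bundle $\det F$ is globally generated, of degree less than the gonality. Hence it is trivial. Then $F$ is trivial too, and $h^0(F)=\rk F\leq\delta$.
\end{proof}

Fix a maximal torus and a Borel subgroup of $H$. Let $\xi$ be a cocharacter of the torus, $y\in X$ a point with local coordinate $u$, and choose a trivialization of $P$ on the formal disc at $y$. The associated \emph{modification of type $\xi$} is the bundle $P'$ that agrees with $P$ away from $y$ and satisfies $P'(W)=u^\xi\,W[[u]]$ on the disc, for every representation $W$. These modifications form a variety whose dimension depends only on $\xi$. The topological type of $P'$ is that of $P$ minus the class of $\xi$.

Let $\mu$ be the sum of the positive coroots of $H$. Its class in $\pi_1(H)$ is zero.

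\begin{proposition}\label{prop:hecke}
Let $\Xi$ be a finite set of cocharacters. There are positive integers $M,N,C_1$, depending only on $G$ and $\Xi$, with the following property. Let $X$ have gonality greater than $C_1$, and let $D=2M(y_0+\dots+y_N)$ with the $y_i$ distinct. Let $(P,\phi)$ be an almost semistable $K(-D)$-twisted Higgs bundle. If $G$ is Hermitian, assume $|\tau(P)|>C_1$. Then for each $\xi\in\Xi$ there is a modification $P'$ of $P$, of type $\xi$ at $y_0$ and of type $\mu$ at $y_1,\dots,y_N$, such that $(P',\phi)$ is a stable $K$-twisted Higgs bundle.
\end{proposition}

\begin{proof}
Choose $M$ larger than the absolute values of all the weights on $\fm$ of $\mu$ and of the elements of $\Xi$. Then $\phi$ is a holomorphic section of $P'(\fm)\ox K$. The $\lambda$-reductions $\sigma$ of $(P,\phi)$ correspond bijectively to those $\sigma'$ of $(P',\phi)$, since both are determined at the generic point.

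\emph{Step 1. Reduction to finitely many $\lambda$.} The weights of $\fg$ divide the dominant chamber into finitely many strictly convex rational cones. Let $\lambda$ lie in the relative interior of one of them, with integral generators $\lambda_i$. A $\lambda$-reduction induces a $\lambda_i$-reduction for each $i$, and its degree is a positive combination of theirs. So it suffices to prove $\deg\sigma'<0$ for $\lambda$ in a fixed finite set of non-zero dominant integral cocharacters.

\emph{Step 2. Central $\lambda$.} Here $G$ is Hermitian, and by symmetry we may assume $\fm_{\lambda\geq0}=\fm^+$. If a $\lambda$-reduction exists, then $P(\fm^+)$ is invariant, so $\tau(P)\leq\delta$. For $C_1$ large this forces $\tau(P)<-C_1$, and therefore $\tau(P')=\tau(P)-\tr(\xi\,|\,\fm^+)<0$. As $\deg\sigma'$ is a positive multiple of $\tau(P')$, this case is done.

\emph{Step 3. The change of degree.} Now let $\lambda$ be non-central, so that $B(\lambda,\mu)>0$. Let $W$ be an irreducible representation of highest weight $k\lambda^*$, with $k>0$. A $\lambda$-reduction $\sigma$ defines a line subbundle of $P(W)$ of degree $k\deg\sigma$. Write a local generator of it at $y_i$ as a sum $\sum a_\nu$ of weight components. A modification of type $\mu$ at $y_i$ lowers the degree of the line subbundle by
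$$n_i=\max_\nu\big(\nu(\mu)-\operatorname{ord}a_\nu\big).$$
Some $a_\nu$ has order zero, so $n_i\geq-k|\lambda||\mu|$. The same bound holds at $y_0$, with $\xi$ in place of $\mu$. If the highest weight component has order zero, then $n_i\geq kB(\lambda,\mu)$. Otherwise we call $y_i$ \emph{special} for $\sigma$. This means that $\sigma(y_i)$ lies on a certain divisor of $H/Q_\lambda$, which is translated by $H$ when we change the trivialization.

By \eqref{eq:degsigma} and almost semistability, there is a constant $A$, depending only on $G$, such that
\begin{equation}\label{eq:A}
 \deg\sigma\leq A,\qquad \deg\big(P(\fg)/P_\sigma(\fg_{\lambda\geq0})\big)\leq A-\deg\sigma .
\end{equation}
If at most $\delta$ of the points $y_1,\dots,y_N$ are special, then
$$\deg\sigma'\leq A+|\lambda||\xi|+\delta|\lambda||\mu|-(N-\delta)B(\lambda,\mu).$$
Fix $N$ so that the right hand side is negative for all our $\lambda$ and all $\xi\in\Xi$.

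\emph{Step 4. Few points are special.} We also have $\deg\sigma'<0$ whenever $\deg\sigma<-|\lambda|(N|\mu|+|\xi|)$. Let $\Sigma$ be the scheme of the remaining $\lambda$-reductions of $(P,\phi)$. Its tangent space at $\sigma$ consists of sections of $P(\fg)/P_\sigma(\fg_{\lambda\geq0})$ killed by $\ad\phi$. By \eqref{eq:A}, the degree of this quotient is bounded in terms of $G$ and $\Xi$. So for $C_1$ large, Lemma \ref{lem:sections} gives $\dim\Sigma\leq\delta$.

Evaluation at any $\delta+1$ of the points maps $\Sigma$ to $(H/Q_\lambda)^{\delta+1}$. By Kleiman's theorem \cite{Kl}, the image misses a very general translate of a product of $\delta+1$ divisors. Hence, for very general trivializations, no $\sigma\in\Sigma$ has more than $\delta$ special points. Step 3 then finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A {\rm (ii)}]
We may assume that $g$ is large, by increasing $C$. Indeed, for bounded $g$ the hypothesis then becomes void if $G$ is Hermitian. Otherwise $\cR_c(G)$ is non-empty, as it contains representations in a maximal compact subgroup, and the inequality becomes trivial.

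Only finitely many elements of $\pi_1(H)$ have Toledo invariant bounded in absolute value by the length of $I$. Let $\Xi$ be a finite set of cocharacters representing them, and take $M,N,C_1$ from Proposition \ref{prop:hecke}.

Put $t=\tau/(g-1)$. There is a grading $x$ such that $(t,\kappa_G(t))$ lies on the segment joining two points $(t_i,\kappa_i)=(t(h_i),\kappa(h_i,x))$. If $G$ is Hermitian, then $t_1<t<t_2$, since $t\notin T$. If not, we take $h_1=h_2$. Choose integers $\ell_1,\ell_2$ with
$$\ell_1+\ell_2=g-2-M(N+1),\qquad|\ell_1t_1+\ell_2t_2-\tau|\leq t_2-t_1 .$$
For $C$ and $g$ large we can also arrange $\ell_i\geq2M(N+1)$.

Take $X$, $D$ and $(P_0,\phi_0)$ from Proposition \ref{prop:gluing}. By Lemma \ref{lem:hd} we may work on this curve. We have $\tau(P_0)=\ell_1t_1+\ell_2t_2$, so some $\xi\in\Xi$ changes the type of $P_0$ into $c$. If $G$ is Hermitian and $C$ is large, then $|\tau(P_0)|>C_1$, because $0\in T$.

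Regard $(P_0,\phi_0)$ as a point of $\cY_x(K(-D))$. By \eqref{eq:chi}, the dimension of the stack at this point is at least
$$\ell_1\kappa_1+\ell_2\kappa_2+O(1)=(g-1)\,\kappa_G(t)+O(1).$$
Consider the representable map that forgets the reduction to $Q_x$. The tangent space to its fibre at our point consists of sections of $P_0(\fh_{<0})$ killed by $\ad\phi_0$. By Lemma \ref{lem:sections} it has dimension at most $\delta$. So our point has a connected open neighbourhood $\cY'$ on which the fibres have dimension at most $\delta$ and all the Higgs bundles are almost semistable.

Let $\mathcal{W}$ be the stack of points of $\cY'$ together with a modification, of the types in Proposition \ref{prop:hecke}, whose result is stable. It is open in a fibre bundle over $\cY'$ and maps onto $\cY'$, so $\dim\mathcal{W}\geq\dim\cY'$. It also maps to the stack of stable nilpotent Higgs bundles of type $c$, whose dimension is at most $\dim\Nil_c$. A point in a fibre of this second map is given by an inverse modification and a reduction to $Q_x$, so the fibres have dimension $O(1)$. Therefore $\dim\Nil_c\geq(g-1)\kappa_G(t)-O(1)$.
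\end{proof}

\begin{proof}[Proof of Theorem A {\rm (iii)}]
Only the lower bound for Hermitian $G$ remains. Let $\kappa(G)=\kappa(h,x)$. We claim that we may assume $\fm_1\neq0$. If $\fm_1=0$, then $h=0$. The central grading shows that $\kappa(G)>\dim\fh$, so $\fm_{\geq1}\neq0$. We can then rescale $x$ to make $\fm_1\neq0$ without changing $\fh_{\geq0}$ or $\fm_{\geq1}$.

A non-zero element of $\fm_1\cap\fm^+$ or of $\fm_1\cap\fm^-$ gives an adapted triple with $t\neq0$, and the zero triple has $t=0$. So $\Pi_x$ contains a non-vertical segment starting at $(t(h),\kappa(G))$. For $g$ large, apply (ii) to a type whose Toledo invariant lies on the corresponding side of $(g-1)t(h)$, at a bounded distance greater than $C$.
\end{proof}

\section{Computation of $\kappa(G)$}\label{sec:values}

Write $\fh^e$ and $\fm^e$ for the kernels of $\ad e$ in $\fh$ and $\fm$.

\begin{lemma}\label{lem:tops}
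We have $\kappa(h,x)=\tr(1+h\,|\,\fh^e_{\geq0})+\tr(1+h\,|\,\fm^e_{\leq-1})$.
\end{lemma}

\begin{proof}
The map $\ad e\colon\fh_{\geq0}\to\fm_{\geq1}$ raises the weights of $h$ by two. So in \eqref{eq:kappa} everything cancels except the contributions of its kernel and cokernel. The cokernel is dual to $\fm^e_{\leq-1}$ under the Killing form.
\end{proof}

Note that the eigenvalues of $1+h$ on $\ker\ad e$ are positive.

\begin{proof}[Proof of Theorem B]
Take $h=0$, and let $x$ be a large multiple of a general cocharacter. The centralizer of $x$ in $\fg$ is a Cartan subalgebra, so
\begin{equation}\label{eq:generic}
 \kappa(G)\geq\tfrac12(\dim\fg-\rk\fg)+\rk\fh .
\end{equation}
By the classification of real forms, $2\rk\fh\geq\rk\fg$, with equality only for complex groups and for $\mathfrak{sl}(2k+1,\RR)$. If $G$ is complex, then $\fh^e\cong\fm^e$ compatibly with $h$ and $x$. Lemma \ref{lem:tops} then gives $\kappa(h,x)\leq\tr(1+h\,|\,\fh^e)=\frac12\dim G$. So the first assertion will follow from the formula for $\SL(n,\RR)$.

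For the classical groups, decompose the standard representation $V$ into irreducible $\mathfrak{sl}_2$-modules $A_i$, of dimensions $a_i$, on which $x-\frac12h$ acts by scalars $z_i$.

For $\SL(n,\RR)$, the invariant symmetric form identifies $\End V$ with $V\ox V$. Then $\fh=\bigwedge^2V$, $\fm\oplus\CC=S^2V$, and $\ad e=e\ox1-1\ox e$. On the kernel of $\ad e$ in $A_i\ox A_j$, the trace of $1+h$ is $a_ia_j$. For $i<j$, both $\fh^e$ and $\fm^e$ contain one copy of this kernel, and together these contribute at most $a_ia_j$ in Lemma \ref{lem:tops}.

For $i=j$, let $v$ be a lowest weight vector of $A_i$. The kernel is spanned by the symmetric tensors $\sum_{r+s=k}e^rv\ox e^sv$ with $k\geq a_i-1$. It contributes at most $a_i^2$, and nothing unless $z_i<0$. The collection of the pairs $(a_i,z_i)$ is symmetric under $z\mapsto-z$. Hence
$$\kappa(h,x)\leq\sum_{i<j}a_ia_j+\tfrac12\sum_ia_i^2=\tfrac12n^2 .$$
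As $\kappa(h,x)$ is an integer and the right hand side of \eqref{eq:generic} is $\lfloor n^2/2\rfloor$, the formula follows.

For $\SU^*(2n)$ the form on $V=\CC^{2n}$ is symplectic, $\fh=S^2V$, and again $\ad e=e\ox1-1\ox e$. Each $A_i$ is isotropic, because $e$ is self-adjoint, so $a_i\leq n$. The same count gives
$$\kappa(h,x)\leq\sum_{i<j}a_ia_j+\sum_ia_i^2=2n^2+\tfrac12\sum_ia_i^2\leq3n^2 .$$
Equality holds for $a_1=a_2=n$ and $x=\frac12h$.

For $\SU(p,p)$ write $V=V^+\oplus V^-$ and $p=k+l$. Take $V=A\oplus U^+\oplus U^-$, where $A$ is irreducible of dimension $2l$ with highest weight vector in $V^+$, and $U^\pm\subset V^\pm$ are trivial modules of dimension $k$. Choose $x$ very negative on $U^+$ and very positive on $U^-$. In Lemma \ref{lem:tops} the contributions are as follows.
\begin{itemize}
\item $\End A$ contributes $2l^2-l$, from the even powers of $e$.
\item Each of $\End U^+$, $\End U^-$ and $\Hom(U^-,U^+)$ contributes $k^2$.
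\item Each of the four spaces $\Hom(A,U^\pm)$ and $\Hom(U^\pm,A)$ contributes $2kl$.
\end{itemize}
Removing the scalars, we get $\kappa(h,x)=3p^2-1+l(2p-1-3l)$. For $l=\lfloor p/3\rfloor$ the last term equals $\lfloor p(p-1)/3\rfloor$.
\end{proof}

\section{Homotopy dimension of the moduli of $\U(2,2)$-Higgs bundles}\label{sec:U22}

A $\U(2,2)$-Higgs bundle consists of rank two bundles $V,W$, of degrees $a,b$, and maps $V\to W\ox K$ and $W\to V\ox K$. We recall some facts from \cite{BGG1}. If $a+b$ is odd, then every semistable one is stable and $\cM(a,b)$ is smooth. The fixed points of $\CC^*$ are the chains $F_1\oplus\dots\oplus F_r$ with non-zero maps $F_i\to F_{i+1}\ox K$, where the $F_i$ lie alternately in $V$ and $W$.

The nilpotent cone is a deformation retract of $\cM(a,b)$, and it is the disjoint union of the downward flows from the fixed components. Let $F_i$ have rank $n_i$ and degree $d_i$. The downward flow from the component of this chain has dimension $\dim\HH^1(C^\bullet)=1-\chi(C^\bullet)$, where by \eqref{eq:chi}
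\begin{equation}\label{eq:chain}
 -\chi(C^\bullet)=(g-1)\sum_{i\leq j}n_in_j+\sum_{i<j}(-1)^{j-i}(n_jd_i-n_id_j).
\end{equation}

\begin{proof}[Proof of Theorem C]
Put $\bar d_i=d_i-n_i(a+b)/4$ and $s=d_1-d_2+d_3-\cdots=\pm m$. There are three possibilities for the ranks.

(1) \emph{Ranks $(2,2)$.} Stability gives $s=m$, and \eqref{eq:chain} equals $12(g-1)-2m$. The fixed locus is a moduli space of $(2g-2)$-stable triples of rank $(2,2)$. It is non-empty and irreducible by \cite{BGG2,BGGH}, and it coincides with its downward flow.

(2) \emph{Ranks $(1,1,1,1)$.} Here \eqref{eq:chain} equals $10(g-1)-s$. A stable chain exists if and only if
$$\bar d_1>0>\bar d_4,\qquad\bar d_1+\bar d_2>0,\qquad d_i-d_{i+1}\leq2g-2\quad(i=1,2,3).$$
These conditions give $s=(d_1-d_4)-(d_2-d_3)>2-2g$.

Conversely, let $s=\pm m$ with $s>2-2g$. As $a+b$ is odd, we can choose integers $d_1,d_4$ with $d_1-d_4=2g-2+s$ and $|\bar d_1+\bar d_4|=\frac12$. Then $\bar d_3=\frac s2-\bar d_1$ and $\bar d_2=-\frac s2-\bar d_4$. All the conditions hold, because $s\leq4g-5$. So the value $10(g-1)-m$ always occurs, and $10(g-1)+m$ occurs exactly when $m<2g-2$.

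(3) \emph{Ranks $(1,2,1)$.} Here \eqref{eq:chain} equals $11(g-1)-(d_1-d_3)$, and $s=2(\bar d_1+\bar d_3)$. Stability gives $\bar d_1>0>\bar d_3$, so $d_1-d_3>m/2$. Thus the value is smaller than the average of $12(g-1)-2m$ and $10(g-1)+m$.

Now apply stability to the subobject formed by $F_1$, its image in $F_2$, and $F_3$. This gives $2\bar d_1+\bar d_3<2g-2$, so $s<2g-2$. Dually $s>2-2g$. So these chains exist only for $m<2g-2$, and they never give the maximum.

The formula follows by comparing the values in (1) and (2). For $3m<2g-2$ the maximum is attained only in case (1), which proves the last assertion.
\end{proof}

\end{document}
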